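# Tame Cantor sets and the meager ideal: a proof by the Kuratowski–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh, Morayne, Rałowski and Żeberski proved that the σ-ideal generated by the tame Cantor sets in $\mathbb R^n$ has the same cardinal characteristics as the meager ideal. We give a short proof whose main tool is the Kuratowski–Ulam theorem. It uses no taming theorem, no result on Cichoń's diagram, and neither of the cardinals $\mathfrak b$ and $\mathfrak d$.

## 1. Introduction

Fix $n\ge1$. A Cantor set in $\mathbb R^n$ is *tame* if some homeomorphism of $\mathbb R^n$ maps it into the axis $\mathbb R\times\{0\}^{n-1}$. Let $\sigma\mathcal C_0$ be the σ-ideal generated by the tame Cantor sets. Write $\mathcal M(X)$ for the ideal of meager subsets of a space $X$, and put $\mathcal M=\mathcal M(\mathbb R^n)$. Clearly $\sigma\mathcal C_0\subseteq\mathcal M$.

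For ideals $\mathcal I\subseteq\mathcal J$ on a set $X$, put
$$\begin{aligned}
\operatorname{add}(\mathcal I,\mathcal J)&=\min\{|\mathcal A|:\mathcal A\subseteq\mathcal I,\ \textstyle\bigcup\mathcal A\notin\mathcal J\},\\
\operatorname{cof}(\mathcal I,\mathcal J)&=\min\{|\mathcal B|:\mathcal B\subseteq\mathcal J,\ \forall A\in\mathcal I\ \exists B\in\mathcal B\ \,A\subseteq B\}.
\end{aligned}$$
Let $\operatorname{add}(\mathcal I)=\operatorname{add}(\mathcal I,\mathcal I)$ and $\operatorname{cof}(\mathcal I)=\operatorname{cof}(\mathcal I,\mathcal I)$. As usual, $\operatorname{cov}(\mathcal I)$ is the least number of members of $\mathcal I$ that cover $X$, and $\operatorname{non}(\mathcal I)$ is the least size of a subset of $X$ not in $\mathcal I$.

We prove the main theorem of [1].

**Theorem** (Banakh–Morayne–Rałowski–Żeberski). *For every $n\ge 1$:*

1. $\operatorname{cov}(\sigma\mathcal C_0)=\operatorname{cov}(\mathcal M)$;
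2. $\operatorname{non}(\sigma\mathcal C_0)=\operatorname{non}(\mathcal M)$;
3. $\operatorname{add}(\sigma\mathcal C_0)=\operatorname{add}(\sigma\mathcal C_0,\mathcal M)=\operatorname{add}(\mathcal M)$;
4. $\operatorname{cof}(\sigma\mathcal C_0)=\operatorname{cof}(\sigma\mathcal C_0,\mathcal M)=\operatorname{cof}(\mathcal M)$.

### Previous work

The proof in [1] is the only proof of the whole theorem known to me. It moves tame Cantor sets into $(\mathbb R\setminus\mathbb Q)^n\cong\omega^\omega$ by generic homeomorphisms and then works with the σ-ideal $\sigma\mathcal K$ generated by the compact subsets of $\omega^\omega$. It quotes the following results (see [3] for the last three):

- a taming theorem of McMillan [9] or Osborne [10];
- the Miller–Truss theorem $\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\}$;
- Fremlin's theorem $\operatorname{cof}(\mathcal M)=\max\{\mathfrak d,\operatorname{non}(\mathcal M)\}$;
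- Bartoszyński's theorem $\operatorname{cof}(\sigma\mathcal K,\mathcal M)=\mathfrak d$.

For related ideals $\mathcal I$ on the Hilbert cube, the same authors [2] obtain $\operatorname{add}(\mathcal I)\ge\operatorname{add}(\mathcal M)$ and $\operatorname{cof}(\mathcal I)\le\operatorname{cof}(\mathcal M)$ by another route. It rests on Solecki's theorem [12] that $G_\delta$ ideals of compact sets with his property $(*)$ are Tukey reducible to the nowhere dense ideal.

### What is new

The proof below uses none of these results. It has two new steps.

- Proposition 3(b) applies the Kuratowski–Ulam theorem to diagonal translations. This gives an explicit Tukey reduction of $\sigma\mathcal C_0$ to the meager ideal, and so proves $\operatorname{add}(\sigma\mathcal C_0)\ge\operatorname{add}(\mathcal M)$ and $\operatorname{cof}(\sigma\mathcal C_0)\le\operatorname{cof}(\mathcal M)$ together.
- Lemma 4 proves $\operatorname{cof}(\sigma\mathcal C_0,\mathcal M)\ge\operatorname{cof}(\mathcal M)$ by a short induction on $n$, again from the Kuratowski–Ulam theorem.

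The use of products and of generic homeomorphisms comes from [1], as do the easy arguments for (1), (2) and $\operatorname{add}(\sigma\mathcal C_0,\mathcal M)\le\operatorname{add}(\mathcal M)$. The statements of Lemma 1 and Proposition 3(a) are also contained in [1], and are proved here from scratch. Measuring a set by the category of the family of closed sets that meet it is an idea found in Solecki [12] and Saran [11].

Section 2 contains the entire proof. Section 3 is a supplement that recovers two further results of [1].

### Background

Besides the Baire category theorem, Section 2 uses four textbook facts. All four are also used in [1].

**(F1)** *Kuratowski–Ulam* [7, 8.41]. If $X,Y$ are Polish and $B\subseteq X\times Y$ is meager, then the section $B_x$ is meager for all $x$ outside a meager subset of $X$. In particular, a product of two nonmeager sets is nonmeager.

**(F2)** The four cardinal characteristics of $\mathcal M(X)$ are the same for all nonempty Polish spaces $X$ without isolated points. Indeed, each such space has a dense $G_\delta$ subset homeomorphic to $\omega^\omega$.

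**(F3)** The group $H$ of homeomorphisms of $\mathbb R^n$, with the compact-open topology, is a Polish group. It is the stabilizer of $\infty$ in the homeomorphism group of $\mathbb R^n\cup\{\infty\}$; see [7, 9.B]. Small translations show that it has no isolated points.

**(F4)** Any Cantor set in $\mathbb R$ is mapped onto any other by a homeomorphism of $\mathbb R$ (match the gaps in order). Every meager subset of $\mathbb R$ is covered by countably many Cantor sets.

## 2. The proof

### Two geometric lemmas

A *meager box* is a product $N_1\times\dots\times N_n$ of meager subsets of $\mathbb R$.

**Lemma 1.** *A product $P=C_1\times\dots\times C_n$ of Cantor subsets of $\mathbb R$ is tame. Hence every meager box belongs to $\sigma\mathcal C_0$.*

*Proof.* Applying (F4) in each coordinate, we may assume that
$$C_i=\Big\{\sum_{k\ge0}e_k3^{-(nk+i)}:e_k\in\{0,1\}\Big\}.$$
Different factors use different ternary places, so $s(x)=x_1+\dots+x_n$ is injective on the compact set $P$. Therefore the linear automorphism $x\mapsto(s(x),x_2,\dots,x_n)$ maps $P$ onto the graph of a continuous function $f:s(P)\to\mathbb R^{n-1}$. Extend $f$ continuously to $\mathbb R$. The homeomorphism $(u,v)\mapsto(u,v-f(u))$ maps the graph into the axis. (This shear is Klee's trick [8].)

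The second assertion follows from the first and (F4). ∎

**Lemma 2.** *Let $V\subseteq\mathbb R^n$ be open and dense. Let $K$ be a compact set covered by pairwise disjoint open convex sets of diameter at most $\varepsilon$. Then some $g\in H$ maps $K$ into $V$ and moves no point by more than $\varepsilon$.*

*Proof.* Pass to a finite subcover by nonempty sets. For each member $D$, choose $p\in D\cap V$ and put
$$g\big(p+r(b-p)\big)=p+r^m(b-p)\qquad(b\in\partial D,\ 0\le r\le1).$$
This is a homeomorphism of $\overline D$ that fixes $\partial D$. For large $m$ it maps the compact set $K\cap D$ into $V$. Let $g$ be the identity elsewhere. ∎

### The Tukey reduction

Let $Z=\{x\in\mathbb R^n:x_1x_2\cdots x_n=0\}$ be the union of the coordinate hyperplanes. For $A\subseteq\mathbb R^n$ put
$$A^*=\{h\in H:h(A)\cap Z\ne\emptyset\}.$$

**Proposition 3.**

(a) *If $A\in\sigma\mathcal C_0$, then $A^*$ is meager in $H$.*

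(b) *For every meager $M\subseteq H$ there is $\widehat M\in\sigma\mathcal C_0$ such that, for all $A\subseteq\mathbb R^n$,*
$$A^*\subseteq M\ \Longrightarrow\ A\subseteq \widehat M .$$

*Proof.* (a) The map $A\mapsto A^*$ preserves inclusions and unions, and $f(A)^*=A^*f^{-1}$ for $f\in H$. So we may assume that $A$ is a Cantor set on the axis. Then $A^*$ is closed, because $A$ is compact and $Z$ is closed.

Let $h\in H$ and $\varepsilon>0$. Cover $A$ by disjoint open intervals of the axis of length at most $\varepsilon$. The open balls with these intervals as diameters are disjoint. Lemma 2, with $V=h^{-1}(\mathbb R^n\setminus Z)$, gives $g_\varepsilon$ within $\varepsilon$ of the identity such that $hg_\varepsilon\notin A^*$. Since $hg_\varepsilon\to h$ as $\varepsilon\to0$, the set $A^*$ is nowhere dense.

(b) For $h\in H$ and $t\in\mathbb R$, define $h_t\in H$ by
$$h_t(x)=h(x)-(t,\dots,t).$$
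The map $(h,t)\mapsto(h_t,t)$ is a homeomorphism of $H\times\mathbb R$. Hence the preimage $\{(h,t):h_t\in M\}$ of $M\times\mathbb R$ is meager. By (F1) we can fix $h\in H$ for which
$$N=\{t\in\mathbb R:h_t\in M\}$$
is meager. Put $\widehat M=h^{-1}(N^n)$. By Lemma 1, $\widehat M\in\sigma\mathcal C_0$.

Suppose that $A^*\subseteq M$ and $a\in A$. If $t$ is any coordinate of $h(a)$, then $h_t(a)\in Z$. So $h_t\in A^*\subseteq M$, which means that $t\in N$. Thus $h(a)\in N^n$, that is, $a\in\widehat M$. ∎

In particular, an arbitrary set $A\subseteq\mathbb R^n$ belongs to $\sigma\mathcal C_0$ if and only if a generic homeomorphism moves it off $Z$.

### A box that escapes few meager sets

**Lemma 4.** *If $\mathcal B\subseteq\mathcal M(\mathbb R^n)$ and $|\mathcal B|<\operatorname{cof}(\mathcal M)$, then some meager box is contained in no member of $\mathcal B$.*

*Proof.* We use induction on $n$; by (F2), $\operatorname{cof}(\mathcal M)$ does not depend on $n$. The case $n=1$ is the definition of $\operatorname{cof}(\mathcal M)$.

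Let $n>1$. For each $B\in\mathcal B$, the set
$$E_B=\{x\in\mathbb R:B_x\text{ is nonmeager in }\mathbb R^{n-1}\}$$
is meager by (F1). By the case $n=1$, some meager $N\subseteq\mathbb R$ is contained in no $E_B$. Choose $x_B\in N\setminus E_B$. The sections $B_{x_B}$ are meager, so by induction some meager box $P\subseteq\mathbb R^{n-1}$ is contained in none of them. Then $N\times P$ is contained in no $B\in\mathcal B$, because $\{x_B\}\times P\not\subseteq B$. ∎

### Proof of the Theorem

We use (F2) for the spaces $\mathbb R$, $\mathbb R^n$ and $H$, and Lemma 1 for meager boxes.

**(1)** If $\mathcal N\subseteq\mathcal M(\mathbb R)$ covers $\mathbb R$, then the $|\mathcal N|$ boxes with sides in $\mathcal N$ cover $\mathbb R^n$. So $\operatorname{cov}(\sigma\mathcal C_0)\le\operatorname{cov}(\mathcal M)$. The reverse inequality holds since $\sigma\mathcal C_0\subseteq\mathcal M$.

**(2)** A set of size less than $\operatorname{non}(\mathcal M)$ has meager coordinate projections, so it lies in a meager box. Thus $\operatorname{non}(\sigma\mathcal C_0)\ge\operatorname{non}(\mathcal M)$. The reverse inequality holds since $\sigma\mathcal C_0\subseteq\mathcal M$.

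**(3)** Let $\mathcal A\subseteq\sigma\mathcal C_0$ with $|\mathcal A|<\operatorname{add}(\mathcal M)$. By Proposition 3, $M=\bigcup_{A\in\mathcal A}A^*$ is meager and $\bigcup\mathcal A\subseteq\widehat M\in\sigma\mathcal C_0$. On the other hand, if $\mathcal N\subseteq\mathcal M(\mathbb R)$ has nonmeager union, then the $|\mathcal N|$ boxes with sides in $\mathcal N$ have union $(\bigcup\mathcal N)^n$, which is nonmeager by (F1). Hence
$$\operatorname{add}(\mathcal M)\le\operatorname{add}(\sigma\mathcal C_0)\le\operatorname{add}(\sigma\mathcal C_0,\mathcal M)\le\operatorname{add}(\mathcal M).$$

**(4)** By Proposition 3, as $M$ runs through a cofinal subfamily of $\mathcal M(H)$, the sets $\widehat M$ form a cofinal subfamily of $\sigma\mathcal C_0$. Together with Lemma 4, this gives
$$\operatorname{cof}(\mathcal M)\le\operatorname{cof}(\sigma\mathcal C_0,\mathcal M)\le\operatorname{cof}(\sigma\mathcal C_0)\le\operatorname{cof}(\mathcal M).$$

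In both chains the middle inequality holds since $\sigma\mathcal C_0\subseteq\mathcal M$. ∎

## 3. Supplement: two further results of [1]

### Arbitrary invariant σ-ideals

**Corollary 5** ([1]). *Let $\mathcal I$ be a σ-ideal on $\mathbb R^n$ that is invariant under homeomorphisms, contains an uncountable set, and does not contain $\mathbb R^n$. Suppose that every member of $\mathcal I$ lies in an analytic member. Then $\sigma\mathcal C_0\subseteq\mathcal I\subseteq\mathcal M$, and*
$$\operatorname{cov}(\mathcal I)=\operatorname{cov}(\mathcal M),\quad \operatorname{non}(\mathcal I)=\operatorname{non}(\mathcal M),\quad \operatorname{add}(\mathcal I)\le\operatorname{add}(\mathcal M),\quad \operatorname{cof}(\mathcal I)\ge\operatorname{cof}(\mathcal M).$$

In [1] the two inclusions are deduced from results of Osborne [10] and of Ciesielski and Wojciechowski [4]. We derive them from Lemmas 1 and 2, using category in a power of $H$ as in [2]. We also use that analytic sets have the Baire property and, if uncountable, contain Cantor sets [7, §29].

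*Proof.* The inclusions give $\operatorname{add}(\mathcal I)\le\operatorname{add}(\sigma\mathcal C_0,\mathcal M)$ and $\operatorname{cof}(\mathcal I)\ge\operatorname{cof}(\sigma\mathcal C_0,\mathcal M)$. They also place $\operatorname{cov}(\mathcal I)$ and $\operatorname{non}(\mathcal I)$ between the values for $\sigma\mathcal C_0$ and $\mathcal M$. By the Theorem, it therefore suffices to prove the inclusions.

*The inclusion $\sigma\mathcal C_0\subseteq\mathcal I$.* The ideal $\mathcal I$ contains an uncountable compact set $K$. For $i=1,\dots,n$ in turn, choose a Cantor set $C_i\subseteq\mathbb R$ such that $\{x\in K:x_i\in C_i\}$ is uncountable, and replace $K$ by this set. If the $i$-th projection of $K$ is uncountable, any Cantor subset of that projection will do. Otherwise take $C_i$ through a point whose fibre is uncountable.

The final $K$ lies in $\prod_i C_i$, so by Lemma 1 it contains a tame Cantor set. By (F4) and invariance, $\mathcal I$ contains every tame Cantor set.

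*The inclusion $\mathcal I\subseteq\mathcal M$.* Suppose not. Then $\mathcal I$ contains a nonmeager analytic set, and the union of its rational translates is comeager. So $\mathcal I$ contains a set $G=\bigcap_kU_k$, where $U_0\supseteq U_1\supseteq\cdots$ are open and dense. Let $Q=[0,1]^n$ and
$$W_k=\Big\{(h_0,\dots,h_n)\in H^{n+1}:Q\subseteq\bigcup_jh_j^{-1}(U_k)\Big\}.$$
This set is open because $Q$ is compact.

To see that $W_k$ is dense, fix $(h_0,\dots,h_n)$ and $\varepsilon>0$, and put
$$O_j=\Big(\mathbb R\setminus\varepsilon\big(\mathbb Z+\tfrac j{n+1}\big)\Big)^n\qquad(j=0,\dots,n).$$
Each $O_j$ is a disjoint union of open cubes of side $\varepsilon$. The sets $O_j$ cover $\mathbb R^n$, since each coordinate of a point rules out at most one $j$. Write $Q=\bigcup_jK_j$ with $K_j\subseteq O_j$ compact. Lemma 2 gives $g_j$ within $\varepsilon\sqrt n$ of the identity such that $h_jg_j(K_j)\subseteq U_k$. Then $(h_jg_j)_j\in W_k$, and letting $\varepsilon\to0$ proves density.

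By Baire's theorem, some $(h_0,\dots,h_n)$ lies in every $W_k$. For each $x\in Q$, some $j$ satisfies $h_j(x)\in U_k$ for infinitely many $k$, and so $h_j(x)\in G$. Thus $Q\subseteq\bigcup_jh_j^{-1}(G)\in\mathcal I$. Countably many translates of $Q$ cover $\mathbb R^n$, so $\mathbb R^n\in\mathcal I$, a contradiction. ∎

### Closed sets of dimension at most $k$

For $0\le k<n$, let $\sigma\overline{\mathcal D}_k$ be the σ-ideal generated by the closed subsets of $\mathbb R^n$ of dimension at most $k$.

**Proposition 6** ([1]). *The four cardinal characteristics of $\sigma\overline{\mathcal D}_k$ equal those of $\mathcal M$.*

The proof in [1] uses the pseudoboundaries of Geoghegan and Summerhill [5]. The argument of Proposition 3 needs only three classical facts of dimension theory [6, Chapters III–VI]. Put $m=2n+1$.

**(D1)** For compact $K\subseteq\mathbb R^n$, the embeddings form a dense $G_\delta$ subset of $C(K,\mathbb R^m)$.

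**(D2)** If $K$ is a compact metric space with $\dim K\le k$, then the maps that omit $0$ are dense in $C(K,\mathbb R^{k+1})$.

**(D3)** The set of points of $\mathbb R^m$ with at most $k$ rational coordinates has dimension $k$.

*Proof.* Let $X=C(\mathbb R^n,\mathbb R^m)$ with the compact-open topology. This is a Polish space without isolated points. Let $S$ range over the $(k+1)$-element subsets of $\{1,\dots,m\}$, and let $\pi_S:\mathbb R^m\to\mathbb R^S$ be the projection. Now define
$$A^*=\{f\in X:0\in\pi_Sf(A)\text{ for some }S\}.$$
We check both parts of Proposition 3 with $X$ and $\sigma\overline{\mathcal D}_k$ in place of $H$ and $\sigma\mathcal C_0$. As before, this gives $\operatorname{add}(\sigma\overline{\mathcal D}_k)\ge\operatorname{add}(\mathcal M)$ and $\operatorname{cof}(\sigma\overline{\mathcal D}_k)\le\operatorname{cof}(\mathcal M)$. Corollary 5 gives the rest.

(a) If $A$ is compact and $\dim A\le k$, then $A^*$ is closed. It is nowhere dense by (D2) and Tietze's extension theorem. Now take countable unions.

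(b) Let $M\subseteq X$ be meager. By (D1) and Tietze's theorem, the injective maps are comeager in $X$. So, as before, (F1) gives an injective $f\in X$ for which $N=\{t\in\mathbb R^m:f-t\in M\}$ is meager. By (F1) again, $\{s\in\mathbb R^S:\pi_S^{-1}(s)\subseteq N\}$ lies in a meager $F_\sigma$ set $N_S\subseteq\mathbb R^S$. Put
$$Y=\bigcap_S\pi_S^{-1}(N_S),\qquad\widehat M=f^{-1}(Y).$$

Suppose that $A^*\subseteq M$ and $a\in A$. Whenever $\pi_St=\pi_Sf(a)$, we have $f-t\in A^*$, so $t\in N$. Hence $f(a)\in Y$, and $A\subseteq\widehat M$.

Finally, choose $v\in\mathbb R^m$ outside the meager set $\bigcup_S\pi_S^{-1}(N_S+\mathbb Q^S)$. Every point of $Y-v$ has at most $k$ rational coordinates, so $\dim Y\le k$ by (D3). The set $\widehat M$ is σ-compact, and $f$ embeds each of its compact subsets in $Y$. Hence $\widehat M\in\sigma\overline{\mathcal D}_k$. ∎
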